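\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.25in]{geometry}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[capitalise]{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\eqdef}{\triangleq}
\newcommand{\RSD}{\mathrm{RSD}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}

\title{Quantifying the Inefficiency of\\ Random Serial Dictatorship}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We determine the \emph{linear welfare factor} of Random Serial Dictatorship (RSD), the worst-case fraction of the optimal welfare that it attains when utility falls linearly with rank. Bhalgat, Chakrabarty, and Khanna (2011) placed it between $0.526$ and $2/3$. We show that it equals $0.6601\ldots$, a root of a cubic. The result follows from a characterization of the worst-case distribution of ranks: if some matching gives a fraction $\beta\ge\alpha$ of the individuals one of their top $\alpha n$ choices, then RSD does so for a fraction of asymptotically at least $\alpha+(\beta-\alpha)^2/2$. This guarantee can be tight for all $\alpha$ at once, and no truthful ordinal mechanism improves it at any point. We also show that the worst-case factor by which a lottery can Pareto improve upon RSD is $(1+o(1))\ln n$, even when gains are measured from an endogenous zero.
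\end{abstract}

\section{Introduction}

How much welfare is lost when individuals choose objects in a random order? This procedure, Random Serial Dictatorship (RSD), is truthful and treats everyone alike, and it is known to be inefficient ex ante \citep{Zhou1990,BM2001}. For utilities that are normalized but otherwise arbitrary, it may attain only a $\Theta(1/\sqrt n)$ fraction of the optimal welfare \citep{FFZ2014}. Allocations, however, are commonly judged by ranks: the number of individuals who receive one of their top $k$ choices, or the average rank. Such measures call for sharper guarantees.

The basic case is that of \emph{linear} (Borda) utilities, where an individual's $r$th choice out of $n$ objects is worth $(n-r+1)/n$. \citet{BCK2011} proved that in this case the worst-case ratio between the welfare of RSD and the optimal welfare lies in $[0.526,\,2/3]$. They obtained the asymptotic answer $2/3$ for problems in which everyone can simultaneously receive a near-top choice, and conjectured that their general bound can be improved. To our knowledge, neither end of the interval has moved since. In this paper, we close the gap. The ratio is exactly
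\[
\rho=0.66012\ldots,\qquad\text{the root in $(0,1)$ of }\quad \rho^3-3\rho^2-3\rho+3=0.
\]
In particular, it is strictly below $2/3$.

Our approach resembles that of \citet{GS2024}, who argue that inefficiency is best measured as a \emph{per-capita additive loss}, rather than as a ratio relative to an exogenous zero. Two features of their measure have parallels in our analysis, and we adopt a third in \cref{sec:pareto}.

\paragraph{Additivity.} An additive loss splits across individuals, and also across rank thresholds. We therefore study the per-capita loss relative to a $\lambda$ fraction of the optimum. Its worst case can be found one threshold at a time, and the welfare ratio is the value of $\lambda$ at which this worst case is zero.

\paragraph{Self-composition.} A per-capita measure does not change when copies of a problem are placed side by side. Our hard problems consist of many copies of one small problem. The objects of the other copies serve as filler, which lets us adjust the ranks of an individual's own objects without changing the pace at which they are consumed.

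\paragraph{An endogenous zero.} For general utilities, \citeauthor{GS2024} use as a reference point each individual's worst outcome on the Pareto frontier. Measuring gains from this point gives multiplicative guarantees that do not depend on how utilities are represented.

\medskip

After setting up the model in \cref{sec:model}, in \cref{sec:characterization} we characterize the worst-case distribution of ranks under RSD. The same characterization holds for the Probabilistic Serial (PS) mechanism. We further show that no truthful ordinal mechanism has a better guarantee at any single threshold. In \cref{sec:linear}, we derive the worst-case loss of RSD under every continuous scoring of ranks, and from it the linear welfare factor. In \cref{sec:pareto}, we turn to general utilities and determine, up to lower-order terms, how far RSD can be from Pareto efficiency; a logarithmic guarantee was recently proved for PS by \citet{GTV2025}. We discuss earlier work in \cref{sec:related}, and what remains open in \cref{sec:discussion}.

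\section{Model}\label{sec:model}

An \emph{object allocation problem} of size $n$ consists of $n$ individuals, $n$ objects, and a profile $R=(R_i)_{i=1}^n$ of strict rankings of the objects. An \emph{upper set} of a ranking is the set of its top $k$ objects, for some $k\ge0$. An \emph{outcome} is a lottery over perfect matchings. By the Birkhoff--von Neumann theorem, every doubly stochastic matrix arises from an outcome.

An \emph{ordinal mechanism} $\varphi$ maps each profile to an outcome. It is \emph{truthful} if, whatever the others report, reporting $R_i$ maximizes the probability that individual $i$ receives an object in $U$, for every upper set $U$ of $R_i$. Equivalently, truthtelling is dominant for every von Neumann--Morgenstern (vNM) utility function.

Under RSD, the individuals are ordered uniformly at random, and in round $t$ the $t$th individual takes her favorite remaining object. Under PS \citep{BM2001}, during the time interval $[0,1]$ every individual consumes her favorite unexhausted object at unit speed, and the amounts that she consumes are her probabilities. RSD is truthful, while PS is not.

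\begin{definition}[Rank Distribution]
Given a problem of size $n$ and an outcome $x$, let $N_k(x)$ be the expected number of individuals who receive one of their top $k$ objects. The \emph{rank distribution} of $x$ is $F_x(\alpha)\eqdef N_{\lceil\alpha n\rceil}(x)/n$, for $\alpha\in(0,1]$.
\end{definition}

A \emph{scoring function} is a continuous nonincreasing $f:[0,1]\to[0,1]$ with $f(0)=1$ and $f(1)=0$. It assigns the utility $f\bigl((r-1)/n\bigr)$ to an individual's $r$th choice. Linear utilities correspond to $f(t)=1-t$. Let $W_f(R,x)$ be the expected per-capita utility at $x$, and let $\OPT_f(R)$ be its maximum over all matchings. Let $\nu$ be the probability measure on $(0,1]$ with $\nu\bigl((t,1]\bigr)=f(t)$. Since $r\le\lceil\alpha n\rceil$ if and only if $\alpha>(r-1)/n$, we have
\begin{equation}\label{eq:layers}
W_f(R,x)=\int F_x(\alpha)\,d\nu(\alpha).
\end{equation}

\begin{definition}[Loss and Linear Welfare Factor]
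For $\lambda\in[0,1]$, the \emph{$\lambda$-loss} of $x$ is
\[
I_f^\lambda(R,x)\eqdef\lambda\cdot\OPT_f(R)-W_f(R,x).
\]
The \emph{linear welfare factor} of $\varphi$ is the infimum of $W_f\bigl(R,\varphi(R)\bigr)/\OPT_f(R)$ over all problems $R$ of all sizes, for $f(t)=1-t$.
\end{definition}

The $1$-loss is a per-capita additive loss of the form studied by \citet{GS2024}, except that here the utility scale is given by $f$ and is not derived from the Pareto frontier.

\section{Characterization}\label{sec:characterization}

In this section, we determine how bad the rank distribution of RSD can be, relative to the rank distribution of an arbitrary benchmark matching. Writing $z_+\eqdef\max\{z,0\}$, the answer is expressed by the function
\[
G(\alpha,\beta)\eqdef\alpha+\tfrac12(\beta-\alpha)_+^2 .
\]

\begin{theorem}\label{characterization}
Let $\varphi\in\{\RSD,\PS\}$.
\begin{enumerate}
\item[(a)] For every problem $R$ of size $n$, every matching $\mu$, and every $k=1,\ldots,n$, setting $d\eqdef(N_k(\mu)-k)_+$, it holds that
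\[
N_k\bigl(\varphi(R)\bigr)\ge k+\frac{d(d-1)}{2n}.
\]
Consequently, $F_{\varphi(R)}(\alpha)\ge G\bigl(\alpha,F_\mu(\alpha)\bigr)-\frac1{2n}$ for every $\alpha\in(0,1]$.
\item[(b)] Let $\beta:[0,1]\to[0,1]$ be continuous and nondecreasing, with $\beta(\alpha)\ge\alpha$ for every $\alpha$. There exist problems $R^M$, of sizes tending to infinity, and matchings $\mu^M$ such that for every $\alpha\in(0,1]$,
\[
\liminf_{M\to\infty}F_{\mu^M}(\alpha)\ge\beta(\alpha)
\quad\text{and}\quad
\limsup_{M\to\infty}F_{\varphi(R^M)}(\alpha)\le G\bigl(\alpha,\beta(\alpha)\bigr).
\]
\end{enumerate}
\end{theorem}

The two terms of $G$ have separate sources. The first $\alpha n$ individuals to choose always obtain one of their top $\alpha n$ objects. A later individual also succeeds if her benchmark object is among her top $\alpha n$ and is still available. Objects disappear one per round, so the $\beta n$ relevant benchmark objects cannot all disappear early. This yields the quadratic term.

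We emphasize that in Part (b), a single sequence of problems is tight for all thresholds. This is what allows us to integrate over $\alpha$ in \cref{sec:linear} without any loss.

\subsection{Explicit Construction}\label{sec:construction}

Fix integers $M\ge2$ and $c\ge1$, and set $q\eqdef Mc$ and $n\eqdef Mq$. The objects are partitioned into \emph{cells} $O_{j,g}$ of size $c$, for $j,g\in\{1,\ldots,M\}$. We call $j$ the \emph{tier} and $g$ the \emph{copy}. Each tier contains $q$ objects. We write $T_j$ for the set of objects in tiers $1,\ldots,j$, so that $T_0=\emptyset$ and, for $j\ge M$, $T_j$ is the set of all objects.

Fix also integers $a_1,\ldots,a_M$ with $0\le a_s\le s$. An individual of \emph{type} $(s,g)$, where $s,g\in\{1,\ldots,M\}$, belongs to copy $g$ and ranks the objects as follows:
\begin{enumerate}
\item first, the objects in $T_{a_s}$, tier by tier;
\item next, the cells $O_{a_s+1,g},\ldots,O_{s,g}$, in this order;
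\item last, all remaining objects, tier by tier.
\end{enumerate}
Within a tier, she ranks the objects of her own copy first. All other ties are broken by a fixed order.

The second part of this ranking contains at most $q=n/M$ objects. Hence, type $(s,g)$ ranks every object of $O_{s,g}$ among her top $(a_s+1)q$. The benchmark matching will give her such an object. Under RSD and PS, in contrast, she helps exhaust the tiers in order, and so she obtains such a rank essentially only if she chooses before tier $s$ is gone.

\subsection{Optimality Among Truthful Mechanisms}

The guarantee $G$ is not a peculiarity of RSD. At each point, it is a limit on all truthful ordinal mechanisms.

\begin{theorem}\label{optimality}
Let $0<\alpha\le\beta\le1$ and $\varepsilon>0$. For infinitely many $n$, the following holds. For every truthful ordinal mechanism $\varphi$, there exist a problem $R$ of size $n$ and a matching $\mu$ such that
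\[
F_\mu(\alpha)\ge\beta-\varepsilon
\quad\text{and}\quad
F_{\varphi(R)}(\alpha)\le G(\alpha,\beta)+\varepsilon.
\]
\end{theorem}

Suppose, for example, that the goal is to maximize the number of individuals who receive one of their top $\alpha n$ choices. By \cref{characterization,optimality}, RSD has asymptotically the best worst-case ratio among all truthful ordinal mechanisms. This ratio is
\[
\min_{\alpha\le\beta\le1}\frac{G(\alpha,\beta)}{\beta}=
\begin{cases}
\sqrt{\alpha^2+2\alpha}-\alpha & \alpha\le\sqrt2-1,\\
(1+\alpha^2)/2 & \alpha\ge\sqrt2-1,
\end{cases}
\]
where the minimum is attained at $\beta=\min\bigl\{\sqrt{\alpha^2+2\alpha},1\bigr\}$.

\subsection{Proofs}

In this section, we prove Part (a) of \cref{characterization} and state the two lemmas behind Part (b). The remaining proofs, including that of \cref{optimality}, appear in \cref{app:characterization}.

\subsubsection{The Guarantee}

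Whether an object is available to an individual is correlated with her own position in the order. We remove this correlation by running the mechanism without her.\footnote{The monotonicity behind \cref{availability} is not new. It is used in Claim~1 of \citet{BCK2011}, and is familiar from analyses of the online matching algorithm of \citet{KVV1990}.} Given an order of the individuals, let $t_i$ be the position of individual $i$, and let $\tau_o$ be the round in which object $o$ is taken. Let $m_{io}$ be the round in which $o$ is taken when $i$ is deleted from the order, with $m_{io}\eqdef n$ if none of the other $n-1$ individuals takes it. Under RSD, $t_i$ is uniform on $\{1,\ldots,n\}$ and independent of $m_{io}$.

\begin{lemma}\label{availability}
Object $o$ is available at the turn of $i$ if and only if $t_i\le m_{io}$. Moreover, $\tau_o\le m_{io}+\mathbf 1[t_i\le m_{io}]$.
\end{lemma}

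\begin{proof}
The runs with and without $i$ coincide in their first $t_i-1$ rounds. This proves the first claim, and shows that $\tau_o=m_{io}$ whenever $t_i>m_{io}$.

Assume that $t_i\le m_{io}$. We claim that after the turn of each individual $j\ne i$, every object that has been taken in the run without $i$ has also been taken in the run with $i$. Inductively, $j$ faces a subset of her options in the run with $i$. The object that she takes in the run without $i$ is therefore either already gone or still her favorite, which proves the claim. If $m_{io}<n$, it follows that $o$ is gone after the turn of the $m_{io}$th individual other than $i$, which is round $m_{io}+1$. If $m_{io}=n$, the inequality is trivial.
\end{proof}

\begin{proof}[Proof of \cref{characterization}(a)]
Let $K$ be the set of individuals who receive one of their top $k$ objects in $\mu$. If $d>0$, then $|K|=k+d$.

Under RSD, every individual $i$ receives one of her top $k$ objects if $t_i\le k$. By \cref{availability}, an individual $i\in K$ also does so if $t_i\le m_{i\mu(i)}$. Therefore, using the second part of that lemma,
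\[
N_k\bigl(\RSD(R)\bigr)\ge k+\frac1n\sum_{i\in K}\E\bigl[(m_{i\mu(i)}-k)_+\bigr]
\ge k+\frac1n\,\E\Bigl[\sum_{i\in K}(\tau_{\mu(i)}-1-k)_+\Bigr].
\]
In every run, the numbers $\tau_{\mu(i)}$ are distinct positive integers. For $d>0$, the last sum is thus at least $\sum_{t=1}^{k+d}(t-1-k)_+=d(d-1)/2$.

Under PS, the total consumption by time $e$ is $ne$, so the $t$th object to be exhausted lasts until time $t/n$ at least. An individual consumes only her top $k$ objects until all of them are exhausted. This happens no earlier than time $k/n$, and for $i\in K$, no earlier than the exhaustion of $\mu(i)$. For $d>0$, we obtain $N_k\bigl(\PS(R)\bigr)\ge k+\frac1n\sum_{t=1}^{k+d}(t-k)_+=k+\frac{d(d+1)}{2n}$. For $d=0$, both arguments give $N_k\ge k$.

Finally, take $k=\lceil\alpha n\rceil$ and divide by $n$. Since $d\le n$, we get $F_{\varphi(R)}(\alpha)\ge G\bigl(k/n,F_\mu(\alpha)\bigr)-\frac1{2n}$. The function $G$ is nondecreasing in its first argument on $[0,1]^2$, which completes the proof.
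\end{proof}

\subsubsection{Tightness}

Consider the problem of \cref{sec:construction} with exactly $c$ individuals of each type. The first lemma states that both mechanisms exhaust the tiers at a steady pace, whatever the values of $a_1,\ldots,a_M$.

\begin{lemma}\label{pace}
Fix $M$. If $c$ is sufficiently large, then under both RSD and PS, for every $J=1,\ldots,M$, each individual receives an object of $T_J$ with probability at most $(J+2)/M$.
\end{lemma}

The second lemma translates tiers into ranks.

\begin{lemma}\label{tiers}
Let $j\in\{1,\ldots,M\}$. The top $jq$ objects of type $(s,g)$ all lie in $T_j$ if $a_s\ge j$, and in $T_{\max\{j,s\}}$ in any case.
\end{lemma}

Part (b) follows by choosing $a_s/M$ to be approximately the inverse of $\beta$ at $s/M$.

\section{Application to Linear Utilities}\label{sec:linear}

We now settle the question of \citet{BCK2011}. The polynomial $\lambda^3-3\lambda^2-3\lambda+3$ is decreasing on $[0,1]$ and changes sign there. Recall that $\rho=0.66012\ldots$ denotes its root in this interval.

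\begin{theorem}\label{linear}
The linear welfare factor of RSD is exactly $\rho$, and so is that of PS.
\end{theorem}

We prove \cref{linear} in two steps. We first compute the asymptotic worst-case loss under every scoring function. We then show that for linear utilities, small problems are no worse than large ones. Proofs omitted here appear in \cref{app:linear}.

\subsection{The Worst-Case Loss Under Every Scoring Function}

For $\lambda\in[0,1]$, let $\beta_\lambda(\alpha)\eqdef\min\{\alpha+\lambda,1\}$ and
\[
L_f(\lambda)\eqdef\int\Bigl(\lambda\beta_\lambda(\alpha)-G\bigl(\alpha,\beta_\lambda(\alpha)\bigr)\Bigr)\,d\nu(\alpha).
\]

\begin{theorem}\label{scoring}
Let $\varphi\in\{\RSD,\PS\}$, let $f$ be a scoring function, and let $\lambda\in[0,1]$. Every problem $R$ of size $n$ satisfies $I_f^\lambda\bigl(R,\varphi(R)\bigr)\le L_f(\lambda)+\frac1{2n}$. Furthermore, there exist problems $R^M$, of sizes tending to infinity and not depending on $f$, such that $I_f^\lambda\bigl(R^M,\varphi(R^M)\bigr)\to L_f(\lambda)$.
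\end{theorem}

\begin{proof}
The function $\beta\mapsto\lambda\beta-G(\alpha,\beta)$ has derivative $\lambda-(\beta-\alpha)_+$, so its maximum over $[0,1]$ is attained at $\beta_\lambda(\alpha)$. Let $\mu$ be an optimal matching. By \cref{eq:layers} and \cref{characterization}(a),
\[
I_f^\lambda\bigl(R,\varphi(R)\bigr)=\int\bigl(\lambda F_\mu(\alpha)-F_{\varphi(R)}(\alpha)\bigr)\,d\nu(\alpha)\le L_f(\lambda)+\frac1{2n}.
\]
Conversely, apply \cref{characterization}(b) to $\beta_\lambda$. Since $\OPT_f(R^M)\ge W_f(R^M,\mu^M)$ and the integrands are bounded, Fatou's lemma gives $\liminf_M I_f^\lambda\bigl(R^M,\varphi(R^M)\bigr)\ge L_f(\lambda)$.
\end{proof}

For linear utilities, $\nu$ is the Lebesgue measure. Setting $\delta(\alpha)\eqdef\min\{\lambda,1-\alpha\}$, we have $\int_0^1\delta=\lambda-\lambda^2/2$ and $\int_0^1\delta^2/2=\lambda^2/2-\lambda^3/3$. Hence,
\begin{equation}\label{eq:cubic}
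L_f(\lambda)=\frac{\lambda-1}2+\lambda\int_0^1\delta-\int_0^1\frac{\delta^2}2
=-\frac{\lambda^3-3\lambda^2-3\lambda+3}{6}.
\end{equation}
Thus, the asymptotic worst-case additive loss is $L_f(1)=1/3$, and $L_f(\rho)=0$.

The additive loss and the ratio have different worst cases. The additive loss is largest when everyone can receive a near-top choice; there, the ratio is $2/3$. The ratio is smallest when only a $\rho$ fraction receive near-top choices in the benchmark, with the other benchmark ranks spread evenly up to $(1-\rho)n$. The optimal per-capita welfare is then about $0.942$, and RSD attains about $0.622$.

\subsection{A Bound for Every Problem Size}

For linear utilities and $\lambda=\rho$, the error term in \cref{scoring} can be dropped.

\begin{lemma}\label{every-size}
Let $\varphi\in\{\RSD,\PS\}$ and $f(t)=1-t$. Every problem $R$ satisfies $I_f^\rho\bigl(R,\varphi(R)\bigr)<0$.
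\end{lemma}

\begin{proof}[Proof of \cref{linear}]
By \cref{every-size}, the linear welfare factor is at least $\rho$. By \cref{scoring} and \cref{eq:cubic}, there are problems along which the $\rho$-loss tends to zero. Every problem has $\OPT_f\ge1/2$, because a serial dictatorship has $N_k\ge k$ for every $k$. Along these problems, the ratio $W_f/\OPT_f=\rho-I_f^\rho/\OPT_f$ therefore tends to $\rho$.
\end{proof}

\section{Application to Approximate Pareto Efficiency}\label{sec:pareto}

We now let each individual $i$ have an arbitrary vNM utility function $u_i$ over the objects, with no ties. \citet{ILWM2017} measure the inefficiency of an outcome by the largest factor by which some lottery can multiply the utilities of all individuals. This measure needs a zero for each individual, and the higher the zero, the more demanding it is.

Following \citet{GS2024}, who build on \citet{Roth1977}, let $u_i^{\mathit{min}}$ be the minimum of $u_i$ over the ex-ante Pareto frontier, and let $v_i\eqdef u_i-u_i^{\mathit{min}}$. Like them, we assume that no individual is indifferent along the entire frontier. We use their Lemma~7, which states that a deterministic matching lies on this frontier if and only if no deterministic matching Pareto dominates it. Every matching produced by RSD therefore lies on the frontier and gives each individual $v_i\ge0$. Moreover, $v_i(\RSD)>0$, since each individual receives her top choice with positive probability. Let $H_n\eqdef\sum_{t=1}^n1/t$.

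\begin{theorem}\label{pareto}
For every problem of size $n$ and every outcome $y$,
\[
\frac1n\sum_{i=1}^n\frac{v_i(y)}{v_i(\RSD)}\le\Bigl(1+\frac1n\Bigr)H_n .
\]
Furthermore, there are problems of size $n$ in which some outcome $y$ satisfies $v_i(y)\ge(1-o(1))\ln n\cdot v_i(\RSD)$ for every $i$.
\end{theorem}

In particular, no lottery multiplies the gains of all individuals by more than $(1+1/n)H_n$. By the inequality of arithmetic and geometric means, RSD also approximates the maximum Nash welfare (the geometric mean of the gains, over outcomes with nonnegative gains) within this factor. The proof, which appears in \cref{app:pareto}, applies verbatim when $u_i^{\mathit{min}}$ is replaced by any lower zero. It thus covers the usual setting of nonnegative utilities.

\section{Related Work}\label{sec:related}

The closest paper to ours is \citet{BCK2011}, who introduce the linear welfare factor. Their asymptotic value of $2/3$ corresponds to the case $\beta\equiv1$ of \cref{characterization}. For PS, they also prove a lower bound of about $0.66$ on general problems, and we do not claim the lower bound for PS in \cref{linear} as new. They report that they could not extend this performance to RSD. We extend it, and we give a construction that matches it for both mechanisms.

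For normalized utilities, \citet{FFZ2014} show that RSD is optimal among truthful mechanisms up to a constant factor. \citet{ASZ2014} show that its welfare is at least $\frac1e\cdot\frac{w^2}n$, where $w$ is the optimal total welfare, and that no truthful mechanism guarantees more than $\frac{w^2}n$. The quadratic term of $G$ is a rank-based counterpart of these bounds, with an exact constant. Reducing utilities to thresholds is a standard device, used by \citet{FFZ2014} and by \citet{GS2024}. \citet{CS2014} compare mechanisms by the counts $N_k$ and study ratios that hold uniformly over $k$.

The nested structure of our hard problems goes back to \citet{KVV1990}. The proof of \cref{optimality} uses the observation that under independent and identically distributed types, truthfulness makes the interim allocation envy-free; see \citet{AB2019} for this connection. \citet{BM2015} use envy-freeness in nested problems to bound the size of a matching.

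\citet{ILWM2017} introduce approximate Pareto efficiency and prove logarithmic lower bounds. \citet{GTV2025} prove a matching upper bound of $H_n$ for PS. Our proof of the upper bound in \cref{pareto} follows their argument, with \cref{availability} taking the place of the deterministic exhaustion times of PS.

Other aspects of RSD have been studied recently. \citet{BE2025} ask whether truthful mechanisms can Pareto dominate it, \citet{Connor2026} bound its envy, and \citet{CH2024} estimate its welfare at a given profile.

\section{Discussion}\label{sec:discussion}

In this paper, we obtain a sharp welfare ratio by first determining a worst-case additive loss. The additive problem separates across thresholds, and its solution does not depend on the scoring function. One consequence is that RSD and PS have the same asymptotic worst case under every scoring function, although only PS is ordinally efficient. By this criterion, nothing is lost by choosing the truthful one of the two.

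\cref{optimality} concerns one threshold at a time. A truthful mechanism might do worse than RSD at some thresholds in order to do better at others. We therefore do not prove that $\rho$ is the best linear welfare factor among all truthful mechanisms, and we leave this question open.

\begin{thebibliography}{99}

\bibitem[Adamczyk et~al.(2014)]{ASZ2014}
M.~Adamczyk, P.~Sankowski, and Q.~Zhang. Efficiency of truthful and symmetric mechanisms in one-sided matching. In \emph{SAGT}, 2014. arXiv:1407.3957.

\bibitem[Azevedo and Budish(2019)]{AB2019}
E.~M. Azevedo and E.~Budish. Strategy-proofness in the large. \emph{Review of Economic Studies}, 86(1):81--116, 2019.

\bibitem[Basteck and Ehlers(2025)]{BE2025}
C.~Basteck and L.~Ehlers. On (constrained) efficiency of strategy-proof random assignment. \emph{Econometrica}, 93(2):569--595, 2025.

\bibitem[Bhalgat et~al.(2011)]{BCK2011}
A.~Bhalgat, D.~Chakrabarty, and S.~Khanna. Social welfare in one-sided matching markets without money. In \emph{APPROX-RANDOM}, pages 87--98, 2011. arXiv:1104.2964.

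\bibitem[Bogomolnaia and Moulin(2001)]{BM2001}
A.~Bogomolnaia and H.~Moulin. A new solution to the random assignment problem. \emph{Journal of Economic Theory}, 100(2):295--328, 2001.

\bibitem[Bogomolnaia and Moulin(2015)]{BM2015}
A.~Bogomolnaia and H.~Moulin. Size versus fairness in the assignment problem. \emph{Games and Economic Behavior}, 90:119--127, 2015.

\bibitem[Caragiannis and Homrighausen(2024)]{CH2024}
I.~Caragiannis and S.~Homrighausen. Estimating the expected social welfare and cost of random serial dictatorship. arXiv:2405.14316, 2024.

\bibitem[Chakrabarty and Swamy(2014)]{CS2014}
D.~Chakrabarty and C.~Swamy. Welfare maximization and truthfulness in mechanism design with ordinal preferences. In \emph{ITCS}, 2014.

\bibitem[Connor et~al.(2026)]{Connor2026}
F.~Connor, M.~Dupr\'e la Tour, L.-R. Langevin, V.~V. Narayan, N.~Ndiaye, N.~Rahman, and A.~Vetta. Random serial dictatorship is $\sqrt2$-envy-free. arXiv:2607.03463, 2026.

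\bibitem[Filos-Ratsikas et~al.(2014)]{FFZ2014}
A.~Filos-Ratsikas, S.~K.~S. Frederiksen, and J.~Zhang. Social welfare in one-sided matchings: Random priority and beyond. In \emph{SAGT}, 2014. arXiv:1403.1508.

\bibitem[Garg et~al.(2025)]{GTV2025}
J.~Garg, Y.~Tao, and L.~A. V\'egh. Tight efficiency bounds for the probabilistic serial and related mechanisms. arXiv:2507.03359, 2025.

\bibitem[Gonczarowski and Segev(2024)]{GS2024}
Y.~A. Gonczarowski and E.~Segev. Quantifying inefficiency. arXiv preprint, 2024. Version of August 20, 2026.

\bibitem[Immorlica et~al.(2017)]{ILWM2017}
N.~Immorlica, B.~Lucier, G.~Weyl, and J.~Mollner. Approximate efficiency in matching markets. In \emph{WINE}, 2017.

\bibitem[Karp et~al.(1990)]{KVV1990}
R.~M. Karp, U.~V. Vazirani, and V.~V. Vazirani. An optimal algorithm for on-line bipartite matching. In \emph{STOC}, 1990.

\bibitem[Roth(1977)]{Roth1977}
A.~E. Roth. Independence of irrelevant alternatives, and solutions to Nash's bargaining problem. \emph{Journal of Economic Theory}, 16(2):247--251, 1977.

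\bibitem[Zhou(1990)]{Zhou1990}
L.~Zhou. On a conjecture by Gale about one-sided matching problems. \emph{Journal of Economic Theory}, 52(1):123--135, 1990.

\end{thebibliography}

\appendix

\section{Proofs Omitted from Section~\ref{sec:characterization}}\label{app:characterization}

\begin{proof}[Proof of \cref{pace}]
We first observe that if $T_{J-1}$ is exhausted and $O_{J,g}$ is not, then the favorite remaining object of every individual of copy $g$ lies in $O_{J,g}$. Indeed, type $(s,g)$ ranks only objects of $T_{J-1}$ above the cell $O_{J,g}$, in each of the three cases $J\le a_s$, $a_s<J\le s$, and $s<J$.

Consider PS. Each copy has $q=Mc$ individuals. By the observation, once $T_{J-1}$ is exhausted, every cell of tier $J$ is exhausted within time $c/q=1/M$. By induction, $T_J$ is exhausted by time $J/M$. No individual therefore consumes more than $J/M$ of it.

Consider RSD. Divide the rounds into consecutive phases of length $\ell\eqdef\lceil(1+1/M)q\rceil$, the last of which may be incomplete. The number of individuals of a given copy in a given complete phase is hypergeometric, with mean $\ell/M\ge c+c/M$ and variance at most $\ell/M$. Let $\mathcal E$ be the event that every complete phase contains at least $c$ individuals of every copy. By Chebyshev's inequality and a union bound, $\Pr[\mathcal E]\to1$ as $c\to\infty$ with $M$ fixed.

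On $\mathcal E$, the observation and induction show that $T_J$ is exhausted by the end of phase $J$, whenever this phase is complete. Hence, an individual receives an object of $T_J$ only if $\mathcal E$ fails or her position is at most $J\ell$. The probability of this is at most
\[
1-\Pr[\mathcal E]+\frac{J\ell}n\le1-\Pr[\mathcal E]+\frac JM+\frac1M+\frac1{Mc},
\]
which is at most $(J+2)/M$ for sufficiently large $c$.
\end{proof}

\begin{proof}[Proof of \cref{tiers}]
If $a_s\ge j$, then $T_j$ is an upper set of type $(s,g)$, and it has $jq$ objects. In any case, $T_{\max\{j,s\}}$ consists of the first two parts of her ranking and an initial segment of the third. It is thus an upper set with at least $jq$ objects.
\end{proof}

\begin{proof}[Proof of \cref{characterization}(b)]
For $M\ge2$ and $j=0,\ldots,M$, let $b_j\eqdef\lceil M\beta(j/M)\rceil$. This sequence is nondecreasing and satisfies $j\le b_j\le M$. Let $a_s\eqdef\min\{j: b_j\ge s\}$. Then $0\le a_s\le s$, and $a_s\le j$ if and only if $s\le b_j$. Choose $c$ as in \cref{pace}, and let $R^M$ be the problem with $c$ individuals of each type. Let $\mu^M$ match the individuals of type $(s,g)$ to the objects of $O_{s,g}$.

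Fix $\alpha\in(0,1]$, and let $M\ge1/\alpha$. Set $j=\lfloor\alpha M\rfloor-1$. Every individual with $s\le b_j$ receives in $\mu^M$ a rank of at most $(a_s+1)q\le(j+1)q\le\alpha n$. Therefore $F_{\mu^M}(\alpha)\ge b_j/M\ge\beta(j/M)$, which tends to $\beta(\alpha)$.

Now set $j=\lceil\alpha M\rceil$, so that $\lceil\alpha n\rceil\le jq$. If $s>b_j$, then $a_s>j$. By \cref{tiers,pace}, an individual of type $(s,g)$ therefore receives one of her top $jq$ objects with probability at most $(j+2)/M$ if $s>b_j$, and with probability at most $(\max\{j,s\}+2)/M$ if $s\le b_j$. Averaging over $s$,
\[
F_{\varphi(R^M)}(\alpha)\le\frac{j+2}M+\frac1{M^2}\sum_{s=j+1}^{b_j}(s-j)
=\frac{j+2}M+\frac{(b_j-j)(b_j-j+1)}{2M^2}.
\]
By continuity of $\beta$, the right-hand side tends to $G\bigl(\alpha,\beta(\alpha)\bigr)$.
\end{proof}

\begin{proof}[Proof of \cref{optimality}]
Let $M\ge\max\{2,1/\alpha\}$, and set $a\eqdef\lfloor\alpha M\rfloor-1$ and $b\eqdef\lfloor\beta M\rfloor$. We use the types of \cref{sec:construction}, with $a_s=a$ for $a<s\le b$ and $a_s=s$ for all other $s$. Let $k\eqdef\lceil\alpha n\rceil$, so that $(a+1)q\le k\le(a+2)q$. Draw a profile $R$ by giving each of the $n$ individuals an independent, uniformly random type.

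We start with the benchmark. The number of individuals of each type is binomial with mean $c$. Let $\mathcal E$ be the event that every type has at least $(1-1/M)c$ individuals. Then $\Pr[\mathcal E]\to1$ as $c\to\infty$ with $M$ fixed. For $s\le b$, type $(s,g)$ ranks all of $O_{s,g}$ among her top $(a+1)q\le k$ objects. On $\mathcal E$, there is therefore a matching $\mu$ with
\begin{equation}\label{eq:benchmark}
F_\mu(\alpha)\ge(1-1/M)\cdot b/M.
\end{equation}

We move on to the mechanism. For a type $\theta$ and a set $U$ of objects, let $p_\theta(U)$ be the probability that an individual receives an object of $U$ given that her type is $\theta$, averaged over the $n$ individuals. Since $\varphi$ is truthful and the types are independent,
\begin{equation}\label{eq:interim}
p_\theta(U)\ge p_{\theta'}(U)\quad\text{for every type $\theta'$ and every upper set $U$ of $\theta$.}
\end{equation}
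Since every object is allocated exactly once,
\begin{equation}\label{eq:supply}
\frac1{M^2}\sum_\theta p_\theta(U)=\frac{|U|}n\quad\text{for every $U$.}
\end{equation}
The set $T_a$ is an upper set of every type. By \cref{eq:interim,eq:supply}, $p_\theta(T_a)=a/M$ for every $\theta$.

For $a<s\le b$, let $V_{s,g}\eqdef T_a\cup O_{a+1,g}\cup\cdots\cup O_{s,g}$. Every type $(s',g)$ has an upper set $U$ with $V_{s,g}\subseteq U\subseteq T_s$: take $U=V_{s,g}$ if $s<s'\le b$, and $U=T_s$ otherwise. By \cref{eq:interim},
\[
p_{(s',g)}(T_s)\ge p_{(s',g)}(U)\ge p_{(s,g)}(U)\ge p_{(s,g)}(V_{s,g}).
\]
Averaging over $(s',g)$ and using \cref{eq:supply}, we get $\frac1M\sum_g p_{(s,g)}(V_{s,g})\le s/M$. Subtracting the probability of $T_a$,
\[
\frac1M\sum_{g=1}^M p_{(s,g)}(V_{s,g}\setminus T_a)\le\frac{s-a}M .
\]

The top $k$ objects of type $(s,g)$ lie in $T_{a+2}\cup V_{s,g}$ if $a<s\le b$, and in $T_{a+2}$ otherwise, because these are upper sets with at least $k$ objects. Applying \cref{eq:supply} to $T_{a+2}$, we conclude that
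\begin{equation}\label{eq:mechanism}
\E\bigl[F_{\varphi(R)}(\alpha)\bigr]\le\frac{a+2}M+\frac1{M^2}\sum_{s=a+1}^b(s-a).
\end{equation}

As $M\to\infty$, the right-hand sides of \cref{eq:benchmark,eq:mechanism} tend to $\beta$ and to $G(\alpha,\beta)$, respectively. Since $F_{\varphi(R)}(\alpha)\ge0$, some profile in $\mathcal E$ has $F_{\varphi(R)}(\alpha)$ at most the right-hand side of \cref{eq:mechanism} divided by $\Pr[\mathcal E]$. Fixing a large $M$, the theorem thus holds with $n=M^2c$ for all sufficiently large $c$.
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:linear}}\label{app:linear}

\begin{proof}[Proof of \cref{every-size}]
For linear utilities, \cref{eq:layers} reads $W_f(R,x)=n^{-2}\sum_{k=1}^nN_k(x)$. Let $\mu$ be an optimal matching, and let $d_k\eqdef(N_k(\mu)-k)_+$, so that $0\le d_k\le n-k$ and $N_k(\mu)\le k+d_k$. By \cref{characterization}(a),
\[
-n^2 I_f^\rho\bigl(R,\varphi(R)\bigr)\ge\sum_{k=1}^n\left((1-\rho)k+\frac{d_k^2}{2n}-\rho d_k-\frac{d_k}{2n}\right).
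\]
For $z\in[0,1]$, let $h(z)\eqdef\min_{0\le y\le z}(y^2/2-\rho y)$. That is, $h(z)=z^2/2-\rho z$ for $z\le\rho$, and $h(z)=-\rho^2/2$ for $z\ge\rho$. We have $\frac{d_k^2}{2n}-\rho d_k\ge n\,h\bigl(\frac{n-k}n\bigr)$ and $\sum_k\frac{d_k}{2n}\le\frac{n-1}4$. Hence,
\[
-n^2 I_f^\rho\bigl(R,\varphi(R)\bigr)\ge(1-\rho)\frac{n(n+1)}2+n\sum_{j=0}^{n-1}h\Bigl(\frac jn\Bigr)-\frac{n-1}4 .
\]
By the definition of $\rho$, we have $\int_0^1h=\rho^3/6-\rho^2/2=-(1-\rho)/2$. Since $h$ is convex, the trapezoid rule overestimates its integral, and so
\[
\sum_{j=0}^{n-1}h\Bigl(\frac jn\Bigr)\ge n\int_0^1h+\frac{h(0)-h(1)}2=-\frac{(1-\rho)n}2+\frac{\rho^2}4 .
\]
Substituting, the terms in $n^2$ cancel, and we obtain
\[
-n^2 I_f^\rho\bigl(R,\varphi(R)\bigr)\ge\frac{(1-\rho)n}2+\frac{\rho^2n}4-\frac{n-1}4=\frac{(1-\rho)^2n+1}4>0.\qedhere
\]
\end{proof}

\section{Proofs Omitted from Section~\ref{sec:pareto}}\label{app:pareto}

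\begin{proof}[Proof of \cref{pareto}]
Let $\pi_{io}$ be the probability that object $o$ is available at the turn of individual $i$. By \cref{availability}, $\pi_{io}=\E[m_{io}]/n$ and
\[
\E[\tau_o]\le\E[m_{io}]+\pi_{io}=(n+1)\pi_{io}.
\]
When $o$ is available, $i$ gains at least $v_i(o)$, and in every run she gains at least $0$. Therefore $v_i(\RSD)\ge\pi_{io}v_i(o)$, and so $v_i(o)/v_i(\RSD)\le(n+1)/\E[\tau_o]$ for every $i$ and $o$. Writing $y_{io}$ for the probability that $y$ gives $o$ to $i$, Jensen's inequality yields
\[
\sum_i\frac{v_i(y)}{v_i(\RSD)}\le(n+1)\sum_o\frac{\sum_iy_{io}}{\E[\tau_o]}\le(n+1)\,\E\Bigl[\sum_o\frac1{\tau_o}\Bigr]=(n+1)H_n,
\]
where the last step holds because the numbers $\tau_o$ form a permutation of $1,\ldots,n$.

For the second part, let $n$ be large. Set $A\eqdef\ln n$ and $m\eqdef\lceil n/(\ln n-2\ln\ln n)\rceil$. For $i=1,\ldots,n$, let $\kappa_i\eqdef A(1+1/m)^i$ and $k_i\eqdef\lceil\kappa_i\rceil$. Note that $\kappa_n\le Ae^{n/m}\le n/\ln n\le m$, so $k_i\le m<n$.

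Let individual $i$ have utility $u_i(o)=\mathbf 1[o\le k_i]+\eta(n-o)$ for object $o=1,\ldots,n$, where $\eta>0$ is small. All individuals have the same ranking. Hence, every matching lies on the Pareto frontier, $u_i^{\mathit{min}}=0$, and RSD gives each individual a uniformly random object. As $\eta\to0$, we have $v_i(\RSD)\to k_i/n$.

Let $z_i\eqdef\kappa_i/(m+1)\le1$. Summing a geometric series gives $\sum_{j\le i}z_j\le\kappa_i\le k_i$. Identify object $o$ with the interval $[o-1,o]$, and give individuals $1,\ldots,n$ consecutive intervals of lengths $z_1,\ldots,z_n$, starting at $0$. Individual $i$ then receives probability $z_i$ of her top $k_i$ objects. Complete this substochastic matrix to a doubly stochastic one, and let $y$ be a corresponding outcome. Since $k_i\le\kappa_i+1$ and $\kappa_i\ge A$, for every $i$ we have
\[
\liminf_{\eta\to0}\frac{v_i(y)}{v_i(\RSD)}\ge\frac{z_i}{k_i/n}\ge\frac n{m+1}\cdot\frac A{A+1}=(1-o(1))\ln n .
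\]
Taking $\eta$ sufficiently small completes the proof.
\end{proof}

\end{document}
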